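\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{re}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\oO}{\overline\Omega}
\newcommand{\ep}{\epsilon}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}

\begin{document}

\title[Limiting profiles of two diffusive SIS models]{Limiting Profiles of Two Diffusive SIS Epidemic Models with Mass Action and Slowly Moving Infected Individuals in Any Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the endemic equilibria of two SIS reaction-diffusion models with mass action incidence, in any dimension, as the movement rate $d_I$ of the infected tends to zero. For the model with constant total population, we characterize the highest-risk sets that force the infected density to converge, and identify the limit. For every other set there is a smooth risk function such that all measures of the right mass on that set are subsequential limits. For finitely many highest-risk points of finite order we compute the Dirac weights, which follow different laws in dimensions one, two, and three or more. In particular, the disease need not occupy all highest-risk points or intervals, contrary to what simulations had suggested. For the model with varying total population and arbitrary H\"older coefficients, all endemic equilibria converge to the unique solution of an obstacle problem. The susceptible density converges uniformly, at the optimal rate $d_I^{\alpha/(2+\alpha)}$ when the risk function has H\"older exponent $\alpha$.
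\end{abstract}
\maketitle

\section{Introduction and existing results}

Where does an endemic disease settle when infected people are almost prevented from moving? For reaction-diffusion SIS models this is a question about equilibria with a small diffusion rate, and it has been studied extensively since \cite{ABLN}. We address it for two models with the mass action incidence $\beta SI$.

Throughout, $\Om\subset\R^n$ ($n\ge1$) is a bounded smooth domain with outer normal $\nu$. The densities $S$ and $I$ of susceptible and infected individuals diffuse at rates $d_S$ and $d_I$, and $d_S$ is fixed. The transmission, recovery, death and recruitment rates $\beta,\gamma,\eta,\Lambda$ are positive and H\"older continuous on $\oO$. An \emph{endemic equilibrium} (EE) is a steady state with $S,I>0$; it belongs to $C^2(\oO)$. We write $I\rightharpoonup\mu$ if $\int_\Om I\zeta\to\int_{\oO}\zeta\,d\mu$ for all $\zeta\in C(\oO)$.

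In the first model the total population $N$ is constant, and an EE solves
\begin{equation}\label{SIS}
\begin{cases}
-d_S\Delta S=-\beta SI+\gamma I&\text{in }\Om,\\
-d_I\Delta I=\beta SI-\gamma I&\text{in }\Om,\\
\partial_\nu S=\partial_\nu I=0\ \text{ on }\partial\Om,&\int_\Om(S+I)=N.
\end{cases}
\end{equation}
Its \emph{risk function} is $k=\gamma/\beta$, and its \emph{highest-risk set} is $\Theta_k=\{x\in\oO:k(x)=k_{\min}\}$. Put $N_0=N-|\Om|k_{\min}$. After the works \cite{DW,WZ,WJL}, the following was obtained by Castellano and Salako \cite{CS}, by Peng, Wang, Zhang and Zhou \cite{PWZZ} for $n=1$, and by Peng, Salako and Wu \cite{PSW1}.

\begin{theo}[{\cite[Theorem 2.1, Proposition 2.1]{PSW1}}]\label{old1}
Let $N_0>0$. As $d_I\to0$, we have $S\to k_{\min}$ uniformly, $\int_\Om I\to N_0$, and $I\to0$ locally uniformly in $\oO\setminus\Theta_k$. If $\Theta_k=\{x_1,\dots,x_m\}$, then $I\rightharpoonup\sum c_i\delta_{x_i}$ along a subsequence, for some $c_i\ge0$. If $\Theta_k$ has interior points, then $I$ converges weakly in $H^1(\Om)$ along a subsequence.
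\end{theo}

When $n=1$ and $\Theta_k$ is one interval, the limit is identified in \cite[Theorem 2.1]{PWZZ}. When $\Theta_k$ has several components, \cite[Remark 2.1]{PWZZ} leaves open the values of the $c_i$ and the question of which intervals are occupied. The simulations there suggested that all points, respectively all intervals, are occupied. These questions are not decided in \cite{PSW1}.

The second model, from \cite{LPW}, includes recruitment and death:
\begin{equation}\label{SIS2}
\begin{cases}
-d_S\Delta S=\Lambda-S-\beta SI+\gamma I&\text{in }\Om,\\
-d_I\Delta I=\beta SI-(\gamma+\eta)I&\text{in }\Om,\\
\partial_\nu S=\partial_\nu I=0&\text{on }\partial\Om.
\end{cases}
\end{equation}
Its risk function is $h=(\gamma+\eta)/\beta$. Let $\cL=-d_S\Delta+1$, and let $\tilde S$ solve $\cL\tilde S=\Lambda$ with $\partial_\nu\tilde S=0$.

\begin{theo}[{\cite[Theorem 2.1(i)]{PSW2}}]\label{old2}
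System \eqref{SIS2} has an EE for all small $d_I$ if and only if $\tilde S>h$ somewhere. In that case, along a subsequence, $S\to\hat S$ weakly in $H^1(\Om)$ and $I\rightharpoonup\mu\ne0$, where $\hat S\le h$ a.e. and
\begin{equation}\label{weak}
\int_\Om\big(d_S\nabla\hat S\cdot\nabla\zeta+\hat S\zeta\big)=\int_\Om\Lambda\zeta-\int_{\oO}\eta\zeta\,d\mu\quad\forall\zeta\in H^1(\Om)\cap C(\oO).
\end{equation}
\end{theo}

It is also shown in \cite{PSW2} that $\mu$ is carried by $\{\hat S=h\}$ together with an exceptional Lebesgue null set, which may carry mass. For $n=1$ the subsequential convergence of $S$ is uniform \cite{LPW}. If moreover $\Lambda$ is a constant larger than $h$, the limit is described in \cite[Theorem 2.2]{PWZZ} and computed for certain $C^2$ functions $h$ in \cite[Theorem 2.3]{PWZZ}.

The natural goal is to show that the whole family of equilibria converges, and to identify the limit, for all coefficients and all $n$. We achieve this for \eqref{SIS2}, with the optimal rate. For \eqref{SIS} we show that it is false, determine exactly for which highest-risk sets it holds, and answer the two questions of \cite{PWZZ}.

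Section 2 states the results and Section 3 proves them. Section 4 discusses their consequences, and the appendix recalls three standard facts.

\section{Statement of main results}

\subsection{Results for model \eqref{SIS}}
Set $V=k-k_{\min}$ and $M=N_0/d_S$. The limits will solve logistic equations that also have unwanted nonnegative solutions. The following notion removes them.

Let $D$ be an open subset of $\R^n$, or a finite disjoint union of such sets. Let $b$ be a function bounded between positive constants, and let $W\ge0$. Let $X$ be a linear subspace of $\{\phi\in H^1(D):\int W\phi^2<\infty\}$ that contains $(\phi-s)_+$ whenever $\phi\in X$ and $s\ge0$. Put
\begin{gather*}
\cE_{\lambda,u}(\phi,\psi)=\int_D\nabla\phi\cdot\nabla\psi+b(W+u-\lambda)\phi\psi,\\
\lambda_1(X)=\inf_{0\ne\phi\in X}\frac{\int_D|\nabla\phi|^2+bW\phi^2}{\int_Db\phi^2},\qquad\lambda_1(\{0\})=\infty.
\end{gather*}
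A pair $(\lambda,u)$ with $\lambda\in\R$ and $0\le u\in X\cap L^\infty$ is a \emph{stable solution} for $(X,b,W)$ if
\begin{equation}\label{stable}
\cE_{\lambda,u}(u,\phi)=0\quad\text{and}\quad\cE_{\lambda,u}(\phi,\phi)\ge0\qquad\forall\phi\in X.
\end{equation}
Its \emph{mass} is $\int_Du$. For a compact set $K\subset\oO$, define
$$H_K=\{\phi\in H^1(\Om):\ \phi=0\text{ a.e. in }\Om\setminus K\}.$$
This space is nontrivial if $K$ has interior points, and trivial if $|K|=0$.

\begin{theo}\label{th1}
Let $N_0>0$.
\begin{enumerate}
\item[(i)] Suppose $H_{\Theta_k}\ne\{0\}$. There is exactly one stable solution $(\hat\lambda,\hat u)$ of mass $M$ for $(H_{\Theta_k},\beta,0)$, and as $d_I\to0$,
$$I\to d_S\hat u,\qquad \frac{S-k_{\min}}{d_I}\to\hat\lambda-\hat u\qquad\text{strongly in }H^1(\Om).$$
The number $\hat\lambda$ is strictly increasing in $M$, and tends to $\lambda_1(H_{\Theta_k})$ as $M\to0$ and to $\infty$ as $M\to\infty$. If $\Theta_k$ is the union of disjoint compact sets $K_1,\dots,K_m$, then
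$$\hat u\not\equiv0\text{ on }K_j\iff\lambda_1(H_{K_j})<\hat\lambda.$$
\item[(ii)] Let $K\subset\oO$ be nonempty and compact with $H_K=\{0\}$, and let $\beta$ and $k_{\min}$ be given. There is $k\in C^\infty(\oO)$ with this minimum and with $\Theta_k=K$ such that, for $\gamma=\beta k$, every nonnegative measure on $K$ of mass $N_0$ is the weak limit of $I$ along some sequence $d_I\to0$.
\end{enumerate}
Consequently, $I$ converges for every risk function with highest-risk set $K$ if and only if $H_K\ne\{0\}$ or $K$ is a single point.
\end{theo}

By (ii), the weights $c_i$ need not exist even for two points and smooth data. To compute them one must know how $k$ leaves its minimum. Let $\Theta_k=\{x_1,\dots,x_m\}$ and $\beta_i=\beta(x_i)$. Put $T_i=\R^n$ if $x_i\in\Om$, and $T_i=\{y:y\cdot\nu(x_i)<0\}$ if $x_i\in\partial\Om$. We assume the following.

\begin{enumerate}
\item[(H)] There are $p,c>0$ and a nonempty set $J\subset\{1,\dots,m\}$ such that $V\ge c\,{\rm dist}(\cdot,\Theta_k)^p$ and:
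\begin{itemize}
\item for $i\in J$, $V(x_i+y)=Q_i(y)+o(|y|^p)$ as $y\to0$, where $Q_i\in C(\R^n)$ is positively homogeneous of degree $p$ and positive for $y\ne0$;
\item for $i\notin J$, $s^{-p}V(x_i+sy)\to\infty$ as $s\downarrow0$, for a.e. $y\in T_i$.
\end{itemize}
\end{enumerate}
Thus $J$ labels the flattest minima. For $i\in J$ let $X_i=\{\phi\in H^1(T_i):\int Q_i\phi^2<\infty\}$, and let $e_i=\lambda_1(X_i)$ with $b=\beta_i$ and $W=Q_i$. This is the simple lowest Neumann eigenvalue of $-\beta_i^{-1}\Delta+Q_i$ in $T_i$. Let $\phi_i>0$ be its eigenfunction with $\int_{T_i}\phi_i=1$. Put $e_*=\min_Je_i$ and $J_*=\{i\in J:e_i=e_*\}$.

\begin{theo}\label{th2}
Assume $N_0>0$ and {\rm(H)}. The following assertions hold as $d_I\to0$.
\begin{enumerate}
\item[(i)] If $n\ge3$, then $I\rightharpoonup\sum_{i\in J}c_i\delta_{x_i}$, where
$$c_i=N_0\,\frac{|\{y\in T_i:Q_i(y)<1\}|}{\sum_{j\in J}|\{y\in T_j:Q_j(y)<1\}|}.$$
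\item[(ii)] If $n=2$, there is exactly one stable solution $(\hat\sigma,(\hat U_i)_{i\in J})$ of mass $M$ in $\bigoplus_JX_i$, with $b=\beta_i$ and $W=Q_i$ on $T_i$. We have
$$I\rightharpoonup\sum_{i\in J}c_i\delta_{x_i},\qquad c_i=d_S\int_{T_i}\hat U_i,$$
and $c_i>0$ if and only if $e_i<\hat\sigma$. The number $\hat\sigma$ is strictly increasing in $M$, and tends to $e_*$ as $M\to0$ and to $\infty$ as $M\to\infty$.
\item[(iii)] If $n=1$, every weak limit of $I$ is supported in $\{x_i:i\in J_*\}$. Suppose in addition that for $i\in J_*$,
\begin{equation}\label{two}
\begin{aligned}
V(x_i+y)&=Q_i(y)+R_i(y)+o(|y|^{p+1}),\\
\beta(x_i+y)&=\beta_i+B_i(y)+o(|y|),
\end{aligned}
\end{equation}
with $R_i$ and $B_i$ positively homogeneous of degrees $p+1$ and $1$. Put
$$f_i=\frac{\int_{T_i}[R_i+\beta_i^{-1}B_i(Q_i-e_*)]\phi_i^2}{\int_{T_i}\phi_i^2},\qquad g_i=\frac{\int_{T_i}\phi_i^3}{\int_{T_i}\phi_i^2}.$$
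Then $I\rightharpoonup\sum_{i\in J_*}c_i\delta_{x_i}$ with $c_i=d_S(\hat\tau-f_i)_+/g_i$, where $\hat\tau$ is the unique number for which $\sum c_i=N_0$.
\end{enumerate}
\end{theo}

\begin{re}\label{morse}
Let $k\in C^3$ and $\beta\in C^1$. Suppose all $x_i$ are interior and $A_i=D^2k(x_i)$ is positive definite. Then $e_i={\rm tr}\,(A_i/2\beta_i)^{1/2}$, and Theorem \ref{th2} reads as follows.
\begin{itemize}
\item For $n\ge3$, every point is occupied, and $c_i\propto(\det A_i)^{-1/2}$.
\item For $n=2$, the points become occupied in increasing order of $e_i$ as $N_0$ grows.
\item For $n=1$, exactly the points minimizing $k''/\beta$ are occupied, and among them $c_i\propto\beta_i^{-1/2}$. Indeed, $f_i=0$ by parity, and $\phi_i$ is a Gaussian with $g_i=(e_*\beta_i/3\pi)^{1/2}$.
\end{itemize}
\end{re}

\begin{re}
The selection of wells by $e_i$ is familiar for linear Schr\"odinger operators \cite{Si}, and appears in selection-mutation models \cite{LP}. The profile behind Theorem \ref{th2}(i) is the Thomas--Fermi profile known from Gross--Pitaevskii theory \cite{KS}. Theorem \ref{th1}(ii) is analogous to the divergence of Gibbs measures at low temperature \cite{CR}. Our proofs do not use these results.
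\end{re}

\subsection{Results for model \eqref{SIS2}}
Consider the following obstacle problem (cf. \cite{KiS}): find $\hat S\in H^1(\Om)\cap C(\oO)$ and a finite measure $\mu\ge0$ on $\oO$ such that
\begin{equation}\label{OP}
\eqref{weak}\text{ holds},\qquad\hat S\le h\text{ on }\oO,\qquad{\rm supp}\,\mu\subset\{\hat S=h\}.
\end{equation}
We say that $h$ is \emph{of class $\alpha$} in either of two cases:
\begin{itemize}
\item $0<\alpha\le1$ and $h\in C^{0,\alpha}(\oO)$;
\item $1<\alpha\le2$, $h\in C^{1,\alpha-1}(\oO)$, and $\partial_\nu h\ge0$ on $\partial\Om$.
\end{itemize}
Under our standing assumptions, $h$ is always of class $\alpha$ for some $\alpha$.

\begin{theo}\label{th3}
Assume that $\tilde S>h$ somewhere, and let $h$ be of class $\alpha$. Then \eqref{OP} has exactly one solution $(\hat S,\mu)$, and the following assertions hold.
\begin{enumerate}
\item[(i)] There is $C$ such that, for all small $d_I$, every EE of \eqref{SIS2} satisfies
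\begin{equation}\label{rate}
\|S-\hat S\|_{L^\infty(\Om)}\le Cd_I^{\frac{\alpha}{2+\alpha}},\qquad\|I\|_{L^\infty(\Om)}\le Cd_I^{-\frac{2-\alpha}{2+\alpha}}.
\end{equation}
Moreover, $S\to\hat S$ strongly in $H^1(\Om)$ and $I\rightharpoonup\mu$ as $d_I\to0$.
\item[(ii)] If $\alpha=2$, then for every $1\le s<\infty$,
$$I\to\eta^{-1}(\Lambda-h+d_S\Delta h)\mathbf 1_{\{\hat S=h\}}\quad\text{strongly in }L^s(\Om).$$
\item[(iii)] The rate for $S$ is optimal. For every $\Om$, $d_S$ and $\alpha\in(0,2]$, there are coefficients as above such that every family of EE satisfies
$$\liminf_{d_I\to0}d_I^{-\frac{\alpha}{2+\alpha}}\|S-\hat S\|_{L^\infty(\Om)}>0.$$
For $\alpha=1$ they can be taken in $C^\infty(\oO)$, so the condition $\partial_\nu h\ge0$ cannot be dropped when $\alpha>1$.
\end{enumerate}
\end{theo}

\begin{re}
Let $\Lambda>h_{\min}$ be constant. Testing \eqref{weak} with $(h_{\min}-\hat S)_+$ gives $\hat S\ge h_{\min}$. Near a point outside ${\rm supp}\,\mu$ we have $\cL\hat S=\Lambda$, so $\hat S$ cannot equal $h_{\min}$ there, by Lemma \ref{mp}. Hence $\{\hat S=h_{\min}\}=\{h=h_{\min}\}\subset{\rm supp}\,\mu$. This extends \cite[Theorem 2.2]{PWZZ} to all dimensions, without the hypothesis $\Lambda>h_{\max}$.
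\end{re}

\section{Proof of main results: Theorems \ref{th1}, \ref{th2} and \ref{th3}}

We write $\ep=d_I$. The letters $C$ and $c$ denote positive constants independent of small $\ep$.

\subsection{Proof of Theorem \ref{th1}}

\begin{lem}\label{comp}
Let $(\lambda,u)$ and $(\bar\lambda,\bar u)$ be stable solutions for $(X,b,W)$.
\begin{enumerate}
\item[(a)] If $\lambda\le\bar\lambda$, then $u\le\bar u$. Hence a finite positive mass determines at most one stable solution, and $\lambda$ is strictly increasing in the mass.
\item[(b)] We have $u\not\equiv0$ if and only if $\lambda>\lambda_1(X)$. In that case $u\le\lambda$.
\item[(c)] If the mass is positive and tends to $0$, then $\lambda\to\lambda_1(X)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) With $w=(u-\bar u)_+\in X$, \eqref{stable} gives
\begin{align*}
0\le\cE_{\bar\lambda,\bar u}(w,w)&=\cE_{\bar\lambda,\bar u}(u-\bar u,w)=\cE_{\bar\lambda,\bar u}(u,w)-\cE_{\lambda,u}(u,w)\\
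&=\int b(\bar u-u+\lambda-\bar\lambda)uw\le-\int bw^3.
\end{align*}
So $w=0$. If the masses are equal and positive, then $u=\bar u$, and testing with $u$ gives $\lambda=\bar\lambda$.

(b) If $u\not\equiv0$, then $\cE_{\lambda,u}(u,u)=0$ gives $\lambda>\lambda_1(X)$, and testing with $(u-\lambda)_+$ gives $u\le\lambda$. If $u\equiv0$, the inequality in \eqref{stable} says that $\lambda\le\lambda_1(X)$.

(c) For bounded $\phi\in X$,
\begin{equation}\label{up}
\lambda\int b\phi^2\le\int\big(|\nabla\phi|^2+bW\phi^2\big)+\|b\|_\infty\|\phi\|_\infty^2\int u.
\end{equation}
By truncation, bounded functions suffice in the definition of $\lambda_1(X)$. Now use (b).
\end{proof}

As in \cite{ABLN,DW}, we use that $d_SS+d_II$ is constant for an EE of \eqref{SIS}. Writing
$$I=d_Su,\qquad S=k_{\min}+\ep(\lambda-u)$$
with a constant $\lambda$, we turn \eqref{SIS} into
\begin{gather}
-\Delta u=\beta(\lambda-\ep^{-1}V-u)u\ \text{ in }\Om,\qquad\partial_\nu u=0\ \text{ on }\partial\Om,\label{log}\\
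(d_S-\ep)\int_\Om u+\ep\lambda|\Om|=N_0.\label{mass}
\end{gather}
A positive solution of \eqref{log} is a principal eigenfunction of $-\Delta+\beta(\ep^{-1}V+u-\lambda)$ with eigenvalue zero. It is therefore a stable solution for $(H^1(\Om),\beta,\ep^{-1}V)$. The next lemma is essentially known.

\begin{lem}\label{red}
Let $N_0>0$. For $\ep<d_S$ there is at most one EE of \eqref{SIS}. For such a fixed $\ep$, the set of $V$ for which it exists is open in the uniform norm, and $u\in C(\oO)$ depends continuously on $V$. For fixed $V$, the EE exists when $\ep$ is small, and $\ep\lambda\to0$ and $\int_\Om u\to M$ as $\ep\to0$.
\end{lem}

\begin{proof}
By Lemma \ref{comp}(a), at most one stable solution satisfies \eqref{mass}. By Lemma \ref{logistic}, an EE exists if and only if $\ep\lambda_1|\Om|<N_0$, where $\lambda_1$ refers to $(H^1(\Om),\beta,\ep^{-1}V)$. This condition is open in $V$. Since $u\le\lambda\le N_0/(\ep|\Om|)$, elliptic estimates give compactness as $V$ varies. Any limit is a stable solution satisfying \eqref{mass}, so uniqueness gives continuity.

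The infimum of $\int\beta V\phi^2/\int\beta\phi^2$ over smooth $\phi$ is zero. Hence $\ep\lambda_1\to0$. Likewise $\ep\lambda\to0$, by \eqref{up} and $\int u\le N/d_S$. Then \eqref{mass} gives $\int u\to M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
(i) Taking a bounded nonzero $\phi\in H_{\Theta_k}$ in \eqref{up} gives $u\le\lambda\le C$. Therefore
\begin{equation}\label{en}
\int_\Om|\nabla u|^2+\ep^{-1}\int_\Om\beta Vu^2=\int_\Om\beta(\lambda-u)u^2
\end{equation}
is bounded. Along a subsequence, $\lambda\to\hat\lambda$, and $u\to\hat u$ weakly in $H^1$ and strongly in every $L^s$, $s<\infty$. We have $\int V\hat u^2=0$, so $\hat u\in H_{\Theta_k}$.

For $\phi\in H_{\Theta_k}$ the terms containing $V$ in \eqref{stable} vanish. Passing to the limit shows that $(\hat\lambda,\hat u)$ is a stable solution of mass $M$. By Lemma \ref{comp}(a) it is unique, so the whole family converges. By \eqref{en},
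$$\limsup\int|\nabla u|^2\le\int\beta(\hat\lambda-\hat u)\hat u^2=\int|\nabla\hat u|^2,$$
so the convergence is strong.

The dependence on $M$ follows from Lemma \ref{comp} and $M\le\hat\lambda|\Om|$. Smooth cut-offs show that $H_{\Theta_k}=\bigoplus H_{K_j}$. Each component of $\hat u$ is thus a stable solution in $H_{K_j}$, and Lemma \ref{comp}(b) gives the last assertion.

(ii) Let $Y_0$ be the set of nonnegative functions in $C^\infty(\oO)$ that vanish near $K$. Let $Y$ be its closure in $C^\infty(\oO)$, a complete metric space. For each compact $Z$ with $K\subset Z\subset\oO$ there is $W_Z\in Y$ whose zero set is $Z$: take a rapidly convergent sum of bump functions supported off $Z$. For compact $F\subset\oO\setminus K$, the set $\{V\in Y:V>0\text{ on }F\}$ is open, and it is dense because we may add $tW_K$ with $t>0$ small.

Let $d_*$ metrize weak convergence of nonnegative measures on $\oO$ of mass at most $N$. Fix $j\ge1$ and a measure $\omega=\sum\omega_i\delta_{z_i}$ with finitely many distinct $z_i\in K$, with $\omega_i>0$ and $\sum\omega_i=N_0$. Let $O(\omega,j)$ be the set of $V\in Y$ such that, for some $\ep<\min\{1/j,d_S\}$, the EE with $k=k_{\min}+V$ exists and satisfies $d_*(I\,dx,\omega)<1/j$. This set is open by Lemma \ref{red}. We claim that it is dense.

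Let $V\in Y_0$. Take $r>0$ so small that the balls $B_r(z_i)$ are disjoint and $V$ vanishes on them. We may also require that every measure giving mass $\omega_i$ to each $B_r(z_i)$, and none elsewhere, lies within $1/(2j)$ of $\omega$. Since $H_K=\{0\}$, the set $K$ has no interior. So there are balls $D_i$ with $\overline D_i\subset(B_r(z_i)\cap\Om)\setminus K$.

Let $v_i$ be the maximal nonnegative solution of $-\Delta v=\beta(\lambda-v)v$ in $D_i$ with zero Dirichlet data. By Lemma \ref{logistic}, we can fix $\lambda$ so large that $d_S\int v_i>\omega_i$ for all $i$, and then shrink each ball concentrically until $d_S\int v_i=\omega_i$. Put $Z=K\cup\bigcup\overline D_i$. Then $H_Z=\bigoplus H_0^1(D_i)$, and $(\lambda,\sum v_i)$ is a stable solution of mass $M$ in $H_Z$.

For every $t>0$, the function $V+tW_Z$ has zero set $Z$. By part (i), its infected density converges to $d_S\sum v_i$. Hence $V+tW_Z\in O(\omega,j)$. Letting $t\to0$ proves the claim.

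Let $\omega$ run through a countable dense subset of the measures on $K$ of mass $N_0$. By Baire's theorem, some $V\in Y$ is positive off $K$ and belongs to every $O(\omega,j)$. Then $k=k_{\min}+V$ has the required property. The final assertion of the theorem follows from (i), (ii) and Theorem \ref{old1}.
\end{proof}

\subsection{Proof of Theorem \ref{th2}}

\begin{proof}[Proof of Theorem \ref{th2}]
\textbf{Step 1. Rescaling and compactness.} Put
$$q=\max\{n,2\},\qquad\ell=\ep^{1/(p+q)},\qquad\sigma=\ell^q\lambda.$$
Fix a small $r_0>0$ such that the balls $B_{2r_0}(x_i)$ are disjoint. On $\Om_i=\{y:|\ell y|<r_0,\ x_i+\ell y\in\Om\}$ define
$$U_i(y)=\ell^nu(x_i+\ell y),\quad V_i(y)=\ell^{-p}V(x_i+\ell y),\quad b_i(y)=\beta(x_i+\ell y).$$
Extend $U_i$ by zero. We have $\mathbf 1_{\Om_i}\to\mathbf 1_{T_i}$ a.e., and each compact subset of $T_i$ eventually lies in $\Om_i$. For $\phi\in C^1_c(B_{r_0/\ell})$, \eqref{stable} becomes
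\begin{align}
\int_{\Om_i}\ell^{q-2}\nabla U_i\cdot\nabla\phi+b_i(V_i+\ell^{q-n}U_i-\sigma)U_i\phi&=0,\label{r1}\\
\int_{\Om_i}\ell^{q-2}|\nabla\phi|^2+b_i(V_i+\ell^{q-n}U_i-\sigma)\phi^2&\ge0.\label{r2}
\end{align}
Integrating \eqref{log} gives
\begin{equation}\label{r3}
\int_\Om\beta(\ell^{-p}V+\ell^qu-\sigma)u=0.
\end{equation}
Since $\int U_i\le C$, inequality \eqref{r2} with $i\in J$ and a fixed $\phi$ yields $0<\sigma\le C$.

Next, $U_i\le C$. For $n\ge2$ this follows from $u\le\lambda$. For $n=1$, we have $u''\ge-C\lambda u$ and $u'=0$ at both endpoints, so $|u'|\le C\lambda$. Together with $\int u\le C$, this gives $\|u\|_\infty^2\le C(1+\lambda)\le C\ell^{-2}$.

By \eqref{r3}, $\int\ell^{-p}Vu\le C$. By (H), the mass of $u$ outside $\bigcup B_{R\ell}(x_i)$ is therefore at most $CR^{-p}$. For $i\notin J$ and any $A>0$,
$$\int_{B_R}U_i\le C\,|\{y\in\Om_i\cap B_R:V_i<A\}|+C/A,$$
and the first term tends to zero. Hence no mass remains near $x_i$ for $i\notin J$.

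Along a subsequence, $\sigma\to\hat\sigma$ and $U_i\to\hat U_i$ weakly-$*$ in $L^\infty$ for $i\in J$. With $m_i=\int_{T_i}\hat U_i$, we have shown that
$$u\rightharpoonup\sum_{i\in J}m_i\delta_{x_i},\qquad\sum_{i\in J}m_i=M.$$
It suffices to identify the $m_i$ independently of the subsequence. When $n\ge2$, \eqref{r3} and weak lower semicontinuity on the balls $B_R$, followed by $R\to\infty$, give
\begin{equation}\label{r4}
\sum_{i\in J}\beta_i\int_{T_i}(Q_i+\hat U_i-\hat\sigma)\hat U_i\le0.
\end{equation}

\textbf{Step 2. The case $n\ge3$.} The gradient term in \eqref{r2} disappears in the limit, so $Q_i+\hat U_i-\hat\sigma\ge0$ a.e. in $T_i$. By \eqref{r4}, $\hat U_i=(\hat\sigma-Q_i)_+$. Homogeneity gives
$$m_i=\frac{p}{n+p}\,\hat\sigma^{1+n/p}\,|\{y\in T_i:Q_i(y)<1\}|,$$
which proves (i).

\textbf{Step 3. The case $n\le2$.} The right side of \eqref{en} is at most $C\ell^{-2-n}$. Hence $\int_{\Om_i}(|\nabla U_i|^2+V_iU_i^2)\le C$. So $\hat U_i\in X_i$, and along a further subsequence $U_i\to\hat U_i$ a.e. and $\mathbf 1_{\Om_i}\nabla U_i\to\mathbf 1_{T_i}\nabla\hat U_i$ weakly in $L^2$. We may pass to the limit in \eqref{r1} and \eqref{r2} for $\phi\in C_c^\infty(\R^n)$. The restrictions of such functions are dense in $X_i$.

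If $n=2$, the limit is a stable solution of mass $M$ in $\bigoplus X_i$. Lemma \ref{comp} gives all of (ii) except the behavior as $M\to\infty$. For this, \eqref{r4} shows that at least half of $\sum\beta_im_i$ comes from the sets $\{Q_i\le2\hat\sigma\}$. Since $\hat U_i\le\hat\sigma$, we get $M\le C\hat\sigma^{1+2/p}$ with $C$ independent of $M$.

If $n=1$, the nonlinear term disappears. Then \eqref{r2} gives $\hat\sigma\le e_i$ for all $i\in J$, and \eqref{r1} gives $-\hat U_i''=\beta_i(\hat\sigma-Q_i)\hat U_i$ weakly in $X_i$. Some $\hat U_i$ is nonzero. Hence $\hat\sigma=e_*$, $\hat U_i=m_i\phi_i$, and $m_i=0$ for $i\notin J_*$.

\textbf{Step 4. Ties for $n=1$.} Assume \eqref{two}, fix $i\in J_*$, and put $\tau=(\sigma-e_*)/\ell$. Let $\psi(y)=\chi(\ell y)\phi_i(y)$, where $\chi\in C_c^\infty(-r_0,r_0)$ equals $1$ near $0$. Since $\phi_i$ and $\phi_i'$ decay exponentially,
$$-\psi''=\beta_i(e_*-Q_i)\psi+E,\qquad\|E\|_{L^1}=o(\ell).$$
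Also $\psi'(0)=0$ if $x_i$ is an endpoint. Set
$$F=\ell^{-1}\big[b_i(V_i-e_*)-\beta_i(Q_i-e_*)\big].$$
By \eqref{two}, $|F|\le C(1+|y|)^{p+1}$ on $\Om_i$, and $F\to\beta_iR_i+B_i(Q_i-e_*)$ pointwise. Take $\phi=\psi$ in \eqref{r1} and \eqref{r2}, integrate by parts, and divide by $\ell$. This gives
\begin{align*}
\tau\int b_iU_i\psi&=\int(F+b_iU_i)U_i\psi+o(1),\\
\tau\int b_i\psi^2&\le\int(F+b_iU_i)\psi^2+o(1).
\end{align*}
All the integrals converge by dominated convergence. Some $m_i$ is positive, so the first relation shows that $\tau$ has a finite limit $\hat\tau$. It also shows that $\hat\tau=f_i+g_im_i$ whenever $m_i>0$. The second relation gives $\hat\tau\le f_i$ whenever $m_i=0$. Thus $m_i=(\hat\tau-f_i)_+/g_i$, and $\sum m_i=M$ determines $\hat\tau$. This proves (iii).
\end{proof}

\subsection{Proof of Theorem \ref{th3}}
Let $(S,I)$ be any EE of \eqref{SIS2} with $\ep\le\min\{1,d_S\eta_{\min}\}$. Put
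$$r=\ep^{1/(2+\alpha)},\qquad\overline S=S+\frac{\ep}{d_S}I,\qquad\underline S=S-r^2I.$$
A multiple of $\overline S$ is used in \cite{PSW2}; the function $\underline S$ will provide the matching lower bound. Since $\ep=r^{2+\alpha}$, the equations read
\begin{equation}\label{eq}
\cL S=\Lambda+\beta(h-S)I-\eta I,\qquad r^2\Delta I=r^{-\alpha}\beta(h-S)I.
\end{equation}
They imply
\begin{gather}
d_S\Delta\overline S=S-\Lambda+\eta I,\qquad\cL\overline S=\Lambda-(\eta-\ep/d_S)I\le\Lambda,\label{over}\\
\cL\underline S=\Lambda+\big[(1+d_Sr^{-\alpha})\beta(h-S)-\eta-r^2\big]I.\label{under}
\end{gather}
Let $\rho$ solve $-\Delta\rho=1$ in $\Om$ with $\rho=0$ on $\partial\Om$. Then $\partial_\nu\rho<0$, and $\rho$ is comparable to the distance from $\partial\Om$.

\begin{lem}\label{key}
We have $\overline S\le h+Cr^\alpha$ and $r^2I\le Cr^\alpha$ on $\oO$.
\end{lem}

\begin{proof}
Extend $h$ to $\R^n$ with the same regularity, and mollify it with a radial kernel at scale $r$. The result $h_r$ satisfies $|h_r-h|\le Cr^\alpha$, $|D^2h_r|\le Cr^{\alpha-2}$ and $\partial_\nu h_r\ge-Cr^{\alpha-1}$. For a large fixed $A$, the function $h^*=h_r+Ar^\alpha\exp(-\rho/r)$ satisfies
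$$|h^*-h|\le Cr^\alpha,\qquad\Delta h^*\le Cr^{\alpha-2},\qquad\partial_\nu h^*\ge0.$$
Put $w=\overline S-h^*$ and $a=\eta_{\min}/d_S$. By \eqref{over},
\begin{equation}\label{sub}
\Delta w\ge aI-Cr^{\alpha-2}\ \text{ in }\Om,\qquad\partial_\nu w\le0\ \text{ on }\partial\Om.
\end{equation}

Let $\bar w=w(x_0)$ be the maximum of $w$, and let $G_t(y)$ be the Neumann heat kernel with pole $x_0$. By Green's formula and \eqref{sub},
$$\frac d{dt}\int_\Om G_tw\ge a\int_\Om G_tI-Cr^{\alpha-2}.$$
Integrating over $0<t<r^2$ gives
$$\int_\Om G_{r^2}(\bar w-w)+a\int_0^{r^2}\!\!\int_\Om G_tI\,dt\le Cr^\alpha.$$
By Lemma \ref{heat}, $G_t\ge cr^{-n}$ on $B=\Om\cap B_r(x_0)$ for $r^2/2\le t\le r^2$. Hence
\begin{equation}\label{avg}
\int_B(\bar w-w)+r^2\int_BI\le Cr^{n+\alpha}.
\end{equation}

Since $I$ is a principal eigenfunction of $-\ep\Delta+\beta(h-S)$ with eigenvalue zero,
$$\int_\Om\beta(S-h)\phi^2\le\ep\int_\Om|\nabla\phi|^2\qquad\forall\phi\in H^1(\Om).$$
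Take $\phi=(1-|x-x_0|/r)_+$. The right side is at most $Cr^{n+\alpha}$, and $\int\beta\phi^2\ge cr^n$. Also
$$S-h\ge\bar w-(\bar w-w)-Cr^\alpha-Cr^2I.$$
With \eqref{avg}, this yields $\bar w\le Cr^\alpha$, which is the first bound.

By \eqref{eq} we now have $r^2\Delta I\ge-CI$. For a small fixed $\theta>0$, the function $z=w+\theta r^2I$ therefore satisfies
$$\Delta z\ge\tfrac a2I-Cr^{\alpha-2},\qquad\partial_\nu z\le0.$$
At a maximum point of $z$, Lemma \ref{mp} gives $r^2I\le Cr^\alpha$. Thus $z\le Cr^\alpha$ on $\oO$. At a maximum point of $I$, the same lemma gives $S\ge h$, and so $w\ge-Cr^\alpha$ there. Evaluating $z$ at that point gives $\theta r^2\max I\le Cr^\alpha$.
\end{proof}

\begin{lem}\label{cauchy}
Let $(S_1,I_1)$ and $(S_2,I_2)$ be EE for small rates $\ep_1$ and $\ep_2$, possibly equal, with corresponding scales $r_1$ and $r_2$. Then $\|S_1-S_2\|_\infty\le C(r_1^\alpha+r_2^\alpha)$.
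\end{lem}

\begin{proof}
By \eqref{under}, $\cL\underline S\ge\Lambda$ wherever $h-S\ge Cr^\alpha$ with $C$ large. By Lemma \ref{key}, $0\le S-\underline S\le Cr^\alpha$. So there is $C_1$ such that every EE satisfies
$$\overline S\le h+C_1r^\alpha\ \text{ on }\oO,\qquad\cL\underline S\ge\Lambda\ \text{ on }\{\underline S\le h-C_1r^\alpha\}.$$
Suppose that $v=\overline S_1-\underline S_2$ attains a maximum larger than $C_1(r_1^\alpha+r_2^\alpha)$ at $x$. Then $\underline S_2(x)<h(x)-C_1r_2^\alpha$, so $\cL v(x)\le0$ by \eqref{over}. But Lemma \ref{mp} gives $\cL v(x)\ge v(x)>0$, a contradiction. Hence $S_1-S_2\le v\le C_1(r_1^\alpha+r_2^\alpha)$. Now exchange the indices.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
We first show that \eqref{OP} has at most one solution. Given two solutions, test the difference of their equations with $v=\hat S_1-\hat S_2$:
$$\int_\Om\big(d_S|\nabla v|^2+v^2\big)=-\int_{\oO}\eta(h-\hat S_2)\,d\mu_1-\int_{\oO}\eta(h-\hat S_1)\,d\mu_2\le0.$$
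So $v=0$, and then $\mu_1=\mu_2$ by \eqref{weak}.

(i) By Theorem \ref{old2}, EE exist for all small $\ep$. By Lemma \ref{cauchy}, any family of them has $S$ converging uniformly to one function $\hat S\in C(\oO)$. Together with Lemma \ref{key}, this gives \eqref{rate} and $\hat S\le h$.

Integrating \eqref{over} and the equation for $I$ gives $\int\eta I\le\int\Lambda$ and $\int\beta(S-h)I=0$. Hence
\begin{equation}\label{contact}
\int_\Om\beta|S-h|I=2\int_\Om\beta(S-h)_+I\le Cr^\alpha.
\end{equation}
In particular $\|\Delta S\|_{L^1}\le C$. So $\int|\nabla(S_1-S_2)|^2\le C\|S_1-S_2\|_\infty$, and $S\to\hat S$ in $H^1$.

Let $\mu$ be any subsequential weak limit of $I$. By \eqref{eq} and \eqref{contact}, $(\hat S,\mu)$ satisfies \eqref{weak} and $\int|\hat S-h|\,d\mu=0$. So it solves \eqref{OP}. Uniqueness shows that the whole family converges.

(ii) When $\alpha=2$, $I$ is bounded. So $\mu=\hat I\,dx$ with $\hat I\in L^\infty$, and $I\to\hat I$ weakly-$*$ in $L^\infty$. Then $\hat S\in W^{2,s}$ for all finite $s$, and $\Delta\hat S=\Delta h$ a.e. on $\{\hat S=h\}$. This gives the stated formula for $\hat I$. Since $\partial_\nu h\ge0$,
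$$\int_\Om I\Delta(S-h)\le\int_\Om(S-h)\Delta I=-\ep^{-1}\int_\Om\beta(S-h)^2I\le0.$$
Multiply the first equation of \eqref{eq} by $I$, and use this inequality and \eqref{contact}. We obtain
$$\limsup\int_\Om\eta I^2\le\int_\Om(\Lambda-\hat S+d_S\Delta h)\hat I=\int_\Om\eta\hat I^2.$$
So $I\to\hat I$ strongly in $L^2$, and by boundedness in every $L^s$.

(iii) Take $\beta=\eta=1$ and $\gamma=h-1$. In both examples below we exhibit a solution of \eqref{OP} with $\mu\ne0$. By uniqueness, $(\tilde S,0)$ is then not a solution, so $\tilde S>h$ somewhere.

For $0<\alpha\le1$, let $h=2+\rho+\rho^\alpha$ and $\Lambda=2+\rho+d_S$. These are smooth if $\alpha=1$. The solution of \eqref{OP} is $\hat S=2+\rho$, with $\mu$ equal to $-d_S\partial_\nu\rho$ times surface measure on $\partial\Om$. Integration along inner normals gives, for small $r$,
$$\int_\Om I^2\le Cr^2\int_\Om|\nabla I|^2+C\int_{\{\rho>r\}}I^2.$$
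Multiplying by $r^\alpha$ and using the equation for $I$, we find
$$r^\alpha\int_\Om I^2\le C\int_\Om\big(\ep|\nabla I|^2+\rho^\alpha I^2\big)=C\int_\Om(S-\hat S)I^2.$$
Hence $\|S-\hat S\|_\infty\ge cr^\alpha$.

For $1<\alpha\le2$, we may assume $0\in\Om$. Let $h(x)=2+\chi(x)(x\cdot\xi)_+^\alpha$, where $\xi$ is a unit vector and $0\le\chi\in C_c^\infty(\Om)$ equals $1$ near $0$. Then $\Delta h$ is integrable and bounded below. Choose a constant $\Lambda$ so large that $\hat I=\Lambda-h+d_S\Delta h\ge1$. Then $(h,\hat I\,dx)$ solves \eqref{OP}.

Suppose that $\|S-h\|_\infty=o(r^\alpha)$ along a sequence, and set $P(y)=r^{2-\alpha}I(ry)$. By \eqref{rate} and \eqref{eq}, $P$ is bounded and $\Delta P\to0$ uniformly. A subsequence converges locally uniformly to a bounded harmonic function on $\R^n$, that is, to a constant. On the other hand,
$$d_S\Delta(S-h)=(S-h)(1+I)+I-\hat I.$$
After rescaling, this shows that $P(y)-r^{2-\alpha}\hat I(ry)\to0$ in distributions. But $r^{2-\alpha}\hat I(ry)$ converges to a constant plus
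$$d_S\,\alpha(\alpha-1)(y\cdot\xi)^{\alpha-2}\,\mathbf 1_{\{y\cdot\xi>0\}},$$
which is not constant. This contradiction completes the proof.
\end{proof}

\section{Discussions}

\subsection{Profile of EE of model \eqref{SIS} as $d_I\to0$}
Being of highest risk does not guarantee that a location stays infected. Let $\beta$ be constant and let $\Theta_k$ consist of two interior intervals of different lengths. By Theorem \ref{th1}(i), the shorter interval is free of disease when $N_0$ is small, and both are occupied when $N_0$ is large. In the example of \cite[Figure 2(c)]{PWZZ}, where $\Om=(0,1)$ and $\beta=1$, the intervals $[0,\frac1{16}]$ and $[\frac58,\frac34]$ happen to have the same eigenvalue $64\pi^2$. This is why both are occupied.

The data of \cite[Figure 1(b)]{PWZZ} already give a counterexample for points. There $p=1$. At $x_1=\frac18$ we have $Q_1=4|y|$ and $\beta_1<\frac32$, while at $x_2=\frac12$ we have $Q_2\le2|y|$ and $\beta_2=1$. By scaling, the lowest eigenvalue of $-b^{-1}\partial_y^2+a|y|$ is proportional to $(a^2/b)^{1/3}$. Hence $e_2<e_1$, and $I\rightharpoonup N_0\delta_{1/2}$ by Theorem \ref{th2}(iii).

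\subsection{Profile of EE of model \eqref{SIS2} as $d_I\to0$}
Here the limit exists for all coefficients. The susceptible limit depends on $\beta,\gamma,\eta$ only through $h$, and $\eta\mu$ is the reaction of the obstacle. We do not prove that the EE is unique for fixed $d_I$, but any two have susceptible densities within $Cd_I^{\alpha/(2+\alpha)}$ of each other.

\subsection{Conclusion}
For \eqref{SIS2} the limit is identified in full generality. For \eqref{SIS} with $H_{\Theta_k}=\{0\}$, some hypothesis on $k$ is unavoidable, and (H) does not cover every natural case. In particular, we do not compute the limit when $\Theta_k$ is a curve in the plane, or when $n\ge2$ and $\Theta_k$ consists of several boundary points at all of which $\partial_\nu k<0$.

\section{Appendix}

The first fact is a consequence of Hopf's lemma; see \cite[Proposition 2.2]{LN}.

\begin{lem}\label{mp}
If $w\in C^2(\oO)$ satisfies $\partial_\nu w\le0$ on $\partial\Om$ and has a local maximum at $x\in\oO$, then $\Delta w(x)\le0$.
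\end{lem}

The second collects standard properties of the logistic equation; see \cite[Chapter 3]{CC}.

\begin{lem}\label{logistic}
Let $D$ be a bounded smooth domain, and let $b>0$ and $W\ge0$ be H\"older continuous on $\overline D$. With Neumann or Dirichlet conditions, the equation $-\Delta v=b(\lambda-W-v)v$ has a positive solution if and only if $\lambda$ exceeds the corresponding principal eigenvalue $\lambda_1$. This solution is unique and increasing in $\lambda$. Defined as zero for $\lambda\le\lambda_1$, it depends continuously on $\lambda$ and the coefficients, and $\int_Dv\to\infty$ as $\lambda\to\infty$. In particular, for the Dirichlet problem on a ball with $\lambda$ fixed, $\int v$ is continuous in the radius and vanishes for small radii.
\end{lem}

The third is the near-diagonal part of the Gaussian lower bound \cite{CK}.

\begin{lem}\label{heat}
There is $c>0$ such that the Neumann heat kernel of $\Om$ satisfies $G_t(x,y)\ge ct^{-n/2}$ whenever $x,y\in\oO$, $0<t\le1$ and $|x-y|\le2\sqrt t$.
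\end{lem}

\end{document}
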